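# A critical Higgs mass for electroweak gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scans of the complex singlet extension of the Standard Model (SM) have found that the 1σ errors on the Higgs and top masses move the peak amplitude of gravitational waves (GWs) by up to 250% and 50%. We show analytically that the effect can be hundreds of times larger. We take the phase with no singlet vacuum expectation value (VEV) at zero temperature, and keep the full one-loop top, W and Z terms and the thermal masses from scalar loops. An exact sum rule for the duration of the transition singles out a critical Higgs mass. At explicit parameter points we prove that the amplitude changes by a factor above 1200 across the 1σ Higgs mass interval, and above 400 across the 1σ top mass interval. A Higgs mass shift of 10 MeV already changes it by more than 250%.

## 1 Introduction

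A strong first order phase transition (SFOPT) at the electroweak scale would produce GWs in the band of LISA [1]. Predictions of this signal take the measured SM masses as input. Their errors were studied for the complex singlet extension in Refs. [2,3]. The largest changes in the peak amplitude reported in Ref. [3] are 250% for the Higgs mass and 50% for the top mass, that is, factors of 3.5 and 1.5. They occur when the singlet has a VEV at zero temperature. No SFOPT is reported there for the phase without one.

That phase is known to allow a two-step transition [4,5]. Its transition temperature can depend sharply on the portal coupling [6,7]. Closest to our work, Azatov et al. [6] located the line on which the zero-temperature barrier disappears, and studied the supercooling and tuning near it numerically. Scale and gauge uncertainties [8,9] and the tuning of strong transitions [10] have also been examined.

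We ask what happens when that line meets the experimental interval of a SM mass. For a small portal coupling, we bound the duration of the transition from below on the line and from above away from it. The bounds apply to the exact two-field bounce and need no numerical solution of the field equations.

## 2 The model and GWs detection

The tree-level potential is that of Refs. [2,3],

$$
V_0=\mu_\Phi^2\Phi^\dagger\Phi+\lambda_\Phi(\Phi^\dagger\Phi)^2+\mu_\sigma^2|\sigma|^2+\lambda_\sigma|\sigma|^4+\lambda_{\Phi\sigma}\Phi^\dagger\Phi|\sigma|^2+\left(\tfrac12\mu_b^2\sigma^2+\text{h.c.}\right).
$$

We take $\mu_b^2<0$. Replacing $\sigma$ by $|\sigma|$ then raises neither the potential nor the gradient energy, so two real backgrounds $h$ and $s$ suffice. We set $\nu^2=-\mu_\sigma^2-\mu_b^2$. Dimensionful numbers are in GeV, with $v=246$, $m_W=80.379$ and $m_Z=91.188$.

With counterterms that preserve $v$ and $m_h$, the effective potential is

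$$
V=-\frac{\mu^2}{2}h^2+\frac{h^4}{4}\Big[\lambda_\Phi+b\Big(\frac32-\ln\frac{h^2}{v^2}\Big)\Big]+\frac{c_\sigma T^2-\nu^2}{2}s^2+\frac{\lambda_\sigma}{4}s^4+\frac{\lambda_{\Phi\sigma}}{4}h^2s^2+V_T, \tag{1}
$$

$$
V_T=\frac{c_0}{2}T^2h^2+\frac{T^4}{2\pi^2}\big[6J_B^W+3J_B^Z-12J_F^t\big]-\frac{T}{12\pi}\mathrm{Tr}\big[(\mathcal M^2+\Pi)^{3/2}-(\mathcal M^2)^{3/2}\big].
$$

Here $J^i_{B,F}=\int_0^\infty dx\,x^2\ln\big(1\mp e^{-\sqrt{x^2+m_i^2(h)/T^2}}\big)$ with $m_i(h)=m_ih/v$, and no high-temperature expansion is made. In the ring term [11], $\mathcal M^2$ is the gauge boson mass matrix and $\Pi=\frac{11}{6}T^2\,\mathrm{diag}(g^2,g^2,g^2,g'^2)$. Unlike Ref. [2], we keep scalar loops only through $c_0=\lambda_\Phi/2+\lambda_{\Phi\sigma}/12$ and $c_\sigma=\lambda_\sigma/3+\lambda_{\Phi\sigma}/6$. The other constants are

$$
\lambda_\Phi=\frac{m_h^2}{2v^2},\qquad \mu^2=\frac{m_h^2}{2}+bv^2,\qquad b=b_t-b_W-b_Z,\qquad b_i=\frac{n_im_i^4}{16\pi^2v^4},
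$$

with $n_{t,W,Z}=12,6,3$.

Below $T_s=\nu/\sqrt{c_\sigma}$ the false vacuum is $(h,s)=(0,w)$, where $w^2=w_0^2(1-T^2/T_s^2)$ and $w_0^2=\nu^2/\lambda_\sigma$. We define

$$
\Lambda=\frac{\lambda_{\Phi\sigma}^2}{4\lambda_\sigma},\qquad M=\lambda_{\Phi\sigma}w_0,\qquad \mu_c^2=\tfrac12\lambda_{\Phi\sigma}w_0^2,\qquad \Delta=\mu^2-\mu_c^2 .
$$

The critical Higgs mass is the one for which $\Delta=0$. In terms of $y=\frac12\lambda_{\Phi\sigma}(w^2-s^2)$, the potential relative to the false vacuum is

$$
\bar V=\int_0^h G(h')\,h'\,dh'-\frac12\,yh^2+\frac{y^2}{4\Lambda},\qquad G(h)=\frac1h\,\partial_hV(h,w,T). \tag{2}
$$

The Higgs mass in the false vacuum is given by $m^2\equiv G(0)=cT^2-\Delta$, where

$$
c=\frac{2m_W^2+m_Z^2+2m_t^2}{4v^2}+c_0-c_D-\frac\Lambda3-\frac{\lambda_{\Phi\sigma}}6,\qquad c_D=\sqrt{\frac{11}{6}}\,\frac{3g^3+g'^3}{16\pi}=0.0237 .
$$

The signal is fixed by the following standard quantities. Unlabelled integrals are over $\mathbb R^3$.

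- **The least bounce action** [12]. With $K=\frac12\int(|\nabla h|^2+|\nabla s|^2)$ and $U=\int\bar V$,
$$
S_3=\inf_{U<0}\Big(\frac{4K^3}{-27U}\Big)^{1/2},\qquad \Sigma=\frac{S_3}{T},\qquad \frac\beta H=T\frac{d\Sigma}{dT}. \tag{3}
$$
We restrict to $|h|\le v$, which excludes the unrelated instability at very large $h$.

- **The percolation temperature** $T_*$. For a rate $\Gamma=T^4e^{-\Sigma}$ and walls moving at the speed of light, we use the usual criterion $8\pi\Gamma/\beta^4=0.34$. Thus $T_*$ is the highest solution of
$$
\Sigma=4\ln(T/\beta)+4.30 . \tag{4}
$$
The Hubble rate $H$ includes the vacuum energy $\Delta V_0=(m_h^2v^2+bv^4)/8-\mu_c^4/4\Lambda$ and radiation with $g_*=108.75$. In Eqs. (4) and (5), $\beta$ means $\max(\beta,H)$.

- **The sound wave peak amplitude** $\Omega\equiv h^2\Omega^{\rm peak}_{\rm GW}$. Equations (41) and (44) of Ref. [2] give
$$
\Omega=1.584\times10^{-6}\,\Big(\frac H\beta\Big)^2\mathcal K^{3/2},\qquad \mathcal K=\frac{\kappa\alpha}{1+\alpha}<1 . \tag{5}
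$$
Here $\alpha$ is the strength of the transition and $\kappa=\alpha/(0.73+0.083\sqrt\alpha+\alpha)$ [13]. The formula of Ref. [2] for long-lived sources would only raise our lower bound on $\Omega$.

## 3 Results and discussion

We choose

$$
\lambda_{\Phi\sigma}=3\times10^{-6},\qquad \lambda_\sigma=3.375\times10^{-12}, \tag{6}
$$

so that $\Lambda=2/3$. For each interval in Table 1 we fix $\nu^2\simeq0.020$ by requiring $\Delta=0$ at its lower end. The lighter singlet then has a mass of 0.27 GeV. As in Ref. [3], one SM mass is varied while the other SM masses and all dark sector parameters stay fixed. The mass that is not varied is $m_t=172.76$ or $m_h=125.10$.

**Theorem.** *For the potential (1) with couplings (6), and with the definitions (3)–(5), a first order transition occurs at both ends of each interval in Table 1. At the lower end,*

$$
0.2<T_*<2.71,\qquad \beta/H<325,\qquad \Omega>1.49\times10^{-11}.
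$$

*At the upper end, the bounds of Table 1 hold.*

| Row | Interval | $\Delta$ at upper end | $\beta/H$ at upper end | $\Omega_{\rm lower}/\Omega_{\rm upper}$ | Largest in Ref. [3] |
|---|---|---|---|---|---|
| 1 | $m_h\in[124.96,125.24]$ | 35.03 | $>11600$ | $>1200$ | 3.5 |
| 2 | $m_t\in[172.46,173.06]$ | 15.54 | $>6600$ | $>400$ | 1.5 |
| 3 | $m_h\in[125.09,125.31]$ | 27.54 | $>9900$ | $>900$ | – |
| 4 | $m_h\in[125.10,125.11]$ | 1.25 | $>640$ | $>3.8$ | – |

*Table 1: Rows 1 and 2 are the intervals of Ref. [3]. Row 3 is the more recent average $125.20\pm0.11$ GeV [14].*

The proof has seven steps. For $m_h\in[124.9,125.4]$ and $m_t\in[172.2,173.1]$, direct substitution gives

$$
\begin{gathered}
0.1288<\lambda_\Phi<0.1300,\quad 0.01824<b_t<0.01863,\quad b_W+b_Z<0.0008,\quad 0.01745<b<0.01784,\\
0.151<c<0.155,\quad 8856<\mu_c^2<8943,\quad 0.0531<M^2<0.0537,\quad 199<T_s<201 .
\end{gathered}
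$$

Also $9.5\times10^7<\Delta V_0<9.8\times10^7$, so $2.3\times10^{-15}<H<2.4\times10^{-15}$ for $T\le16$.

### Step 1: the shape of the potential

Separating the static gauge modes in Eq. (1) gives

$$
\frac{\partial G}{\partial h^2}=\lambda_\Phi-b_tL_t+b_WL_W+b_ZL_Z-\frac{3ET}{2h}-\ell,\qquad E=\frac{2m_W^3+m_Z^3}{6\pi v^3}<0.00641 .
$$

Let $a_F=\pi^2e^{-2\gamma_E}$, $\omega=\sqrt{p^2+m_i^2(h)}$ and $\omega_j=j\pi T$ with $j\geq1$. The integral and Matsubara forms of the thermal functions [15] give

$$
L_t=\ln\frac{h^2}{v^2}+4\int_0^\infty\frac{dp}{\omega(e^{\omega/T}+1)}=\ln\frac{a_FT^2}{m_t^2}+4\pi T\sum_{j\ \rm odd}\Big[\frac1{\omega_j}-\frac1{\sqrt{\omega_j^2+m_t^2(h)}}\Big],
$$

and, for $i=W,Z$,

$$
L_i=\ln\frac{h^2}{v^2}-4\int_0^\infty\frac{dp}{\omega(e^{\omega/T}-1)}+\frac{2\pi T}{m_i(h)}=\ln\frac{16a_FT^2}{m_i^2}+4\pi T\sum_{j\ \rm even}\Big[\frac1{\omega_j}-\frac1{\sqrt{\omega_j^2+m_i^2(h)}}\Big].
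$$

Each $L$ increases with $h$, and $L_t$ also increases with $T$. Evaluating at $h=0$ and $h=v$,

$$
\ln\frac{a_FT^2}{m_t^2}\le L_t\le4K_0(m_t/T),\qquad \ln\frac{16a_FT^2}{m_Z^2}\le L_{W,Z}\le\frac{2\pi T}{m_W},
$$

where $K_0$ is the Bessel function. The series also gives $L_t\le\ln(a_FT^2/m_t^2)+7\zeta(3)m_t^2(h)/(4\pi^2T^2)$.

The term $\ell$ comes from the screened longitudinal modes. Up to a constant, the ring term is

$$
\frac T2\sum_x\int\frac{d^3p}{(2\pi)^3}\ln\frac{1+h^2u}{1+h^2u_0},\qquad u=x^{\sf T}(p^2+\Pi)^{-1}x\ \le\ u_0=\frac{|x|^2}{p^2}.
$$

Here $x=g/2$ for each of $W^1,W^2$, and $x=(g,-g')/2$ for $(W^3,B)$. Its contribution to $G$ is therefore negative and increases with $h$ from $-c_DT^2$. Moreover,

$$
0\le\ell=T\sum_x\int\frac{d^3p}{(2\pi)^3}\frac{u^2}{(1+h^2u)^2}\le\sum_x\frac{T|x|^4}{8\pi\sqrt{\Pi_{\min}}}<0.0027,
$$

where $\Pi_{\min}$ is the smallest entry of $\Pi$ in each sector.

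For $0.2\le T\le T_s$ we have $-12.392<L_t<2.28$ and $L_{W,Z}>-8.34$. Hence, for $0<h\le v$,

$$
\lambda_--\frac{3ET}{2h}\le\frac{\partial G}{\partial h^2}\le\lambda_+,\qquad \lambda_-=0.075,\quad\lambda_+=0.361 . \tag{7}
$$

The upper estimate is largest at $T=0.2$. For $2.5\le T\le16$ and $h^2\le128$ we have $L_t<-3.56$ and $L_{W,Z}>-3.29$. In that range the lower bound improves to

$$
\frac{\partial G}{\partial h^2}\ge\lambda-\frac{3ET}{2h},\qquad\lambda=0.188 . \tag{8}
$$

These bounds fix the thermal history. At $T_s$, Eq. (7) gives $G>0$. The origin is then the only minimum, and $s$ turns on continuously below $T_s$.

There is no minimum with $h,s\ne0$. It would lie on the curve $y=\Lambda h^2$, along which $\bar V$ is strictly concave in $h^2$ because $\lambda_+<\Lambda$.

On the axis $s=0$, the thermal part of $h^{-1}\partial_hV$ lies between $(c_0-c_D)T^2>0$ and $0.41T^2$. The rest is at most $-\lambda_\Phi(v^2-h^2)$ and vanishes at $h=v$. So $\partial_hV>0$ at $h=v$, and for $T\le16$ the transition ends at $s=0$ and $h>244$.

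### Step 2: the bounce

Assume that $m^2>0$ and that $\bar V<0$ somewhere. Continue $G$ as a constant beyond $h=v$. Then $\bar V$ is a $C^1$ potential with at most cubic gradient, non-negative near the false vacuum and at large fields. For such potentials the infimum in Eq. (3) is attained, and a dilation of the minimizer solves the field equations [16].

Taking absolute values and truncating to $0\le h\le v$, $0\le s\le w$ raises neither $K$ nor $U$. Neither does the symmetric decreasing rearrangement of $h$ and $\chi=w-s$, since the only coupling in Eq. (2) is $-yh^2/2$ and $y$ increases with $\chi$. We may thus take $h$ and $\chi$ radial and decreasing. With $\rho=h^2$, they obey

$$
\nabla^2h=(G-y)h,\qquad \nabla^2s=\tfrac12\lambda_{\Phi\sigma}\,s\,(\rho-y/\Lambda). \tag{9}
$$

The maximum principle gives $h,s>0$, and the tails decay exponentially. Stationarity under dilations gives $K=3S_3/2$ and $U=-S_3/2$.

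The action is locally Lipschitz in $T$. To see this, write $s=w(T)\hat s$. A shift $\delta T$ multiplies $K$ by $1+O(\delta T)$ and changes $U$ by at most $O(\delta T)N$, where $N=\int[h^2+(1-\hat s)^2]$. The function $\eta\mapsto\sup(-U+\eta N)/K^3$ is convex, and it is finite near $\eta=0$ by Sobolev's inequality. It is therefore Lipschitz there.

Using the bounce at $T$ as a trial function on both sides of $T$ shows that $dS_3/dT=\int\partial_T\bar V$ wherever the derivative exists. At a kink we allow $\beta/H$ any value between the lower and upper limits of its neighbouring values. Our bounds extend to those values, and the intermediate value theorem then applies to Eq. (4).

### Step 3: a sum rule

Put $A=\int\rho$ and $Q=\int\rho^2$. Every thermal term in Eq. (1) is homogeneous of degree four in $(h,s,T)$, so

$$
(T\partial_T+h\partial_h+s\partial_s-4)\bar V=\mu^2h^2+\nu^2(s^2-w^2)-\tfrac b2h^4 .
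$$

Integrate over the bounce and use $2K+4U=S_3$. This gives

$$
T\frac{dS_3}{dT}-S_3=\mu^2A+\nu^2\int(s^2-w^2)-\frac b2Q .
$$

Dividing the singlet equation by $s$ and integrating gives $\int|\nabla s|^2/s^2=\lambda_\sigma\int(s^2-w^2)+\lambda_{\Phi\sigma}A/2$. Eliminating $\int(s^2-w^2)$, we obtain

$$
\boxed{\;T\,\frac\beta H=\Delta\,A+w_0^2\int\frac{|\nabla s|^2}{s^2}-\frac b2\,Q\;} \tag{10}
$$

The first term vanishes at the critical Higgs mass. We will show that the second is at most about $3S_3$ there, while $A$ is large once $\Delta$ reaches the values in Table 1.

### Step 4: bounds on the action

*Lower bound.* Let $\tilde m^2=m^2-4E^2T^2/\lambda_-\ge0.1488\,T^2-\Delta$, and suppose the last expression is positive. Equation (7) gives $\int_0^hGh'dh'\ge\tilde m^2h^2/2+\lambda_-h^4/8$. Minimize over $h$, and use $(z-1)_+^2\le16z^6/729$ and $y\le M\chi$. Then

$$
-\bar V\le\frac{(y-\tilde m^2)_+^2}{2\lambda_-}\le\frac{8M^6\chi^6}{729\,\lambda_-\tilde m^8}.
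$$

The sharp Sobolev inequality $\int\chi^6\le\frac{16}{27\pi^4}\big(\int|\nabla\chi|^2\big)^3$ [17] and Eq. (3) now give

$$
S_3\ge\frac{27\pi^2\sqrt{\lambda_-}}{16M^3}\,\tilde m^4\ge366\,(0.1488\,T^2-\Delta)^2 . \tag{11}
$$

Thus $\Sigma>160$ for all $T\ge T_1$. Here $T_1=2.71$ for $\Delta=0$, and the other values of $T_1$ are in Table 2. The right side of Eq. (4) never exceeds 158, since for $T>16$ radiation alone gives $T/H<4.5\times10^{16}$. Hence $T_*<T_1$ and $\Sigma(T_*)<160$.

*Upper bound.* Let $0.2\le T\le16$ and $m^2\le0.0062$. In Eq. (3), which is invariant under dilations, take $h=h_1e^{-r}$ and $y=h^2/2$. Equation (7) gives $\bar V\le m^2h^2/2-0.264\,h^4/4$. With $h_1^2=84.85\,m^2$ we have $(\lambda_{\Phi\sigma}s)^2>0.0527$, and

$$
-U\ge\frac\pi2h_1^2\,(0.4\,m^2),\qquad K\le\frac\pi2h_1^2\Big(1+\frac{h_1^2}{8\times0.0527}\Big).
$$

Therefore

$$
S_3\le81.2\,m\,(1+202\,m^2)^{3/2}<21.7 . \tag{12}
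$$

Let $T_a>0.2$ be the temperature at which $m^2=0.0062$. For every $0\le\Delta\le35.1$ we have $\Sigma(T_a)<108.5$ and $\Gamma(T_a)>10^8H^4$. So nucleation becomes efficient for every mass in the intervals of Table 1.

### Step 5: bounds on the profile

Let $h_0=h(0)$. At the centre $\nabla^2h\le0$, so $G(h_0)\le y(0)\le M\chi(0)$. The singlet equation gives $-\nabla^2\chi\le Mh_0^2/2$. Integrate it out to a radius $R$, and bound $\chi(R)$ by the Cauchy–Schwarz inequality and $\int|\nabla\chi|^2\le3S_3$:

$$
\chi(0)\le\frac{Mh_0^2R^2}{12}+\Big(\frac{3S_3}{4\pi R}\Big)^{1/2}.
$$

For $R=0.4/M$ and $\Sigma\le160$, this and Eq. (7) give

$$
M\chi(0)\le\frac{h_0^2}{75}+1.091\sqrt T,\qquad 0.0616\,h_0^2-0.0193\,Th_0\le1.091\sqrt T . \tag{13}
$$

Next multiply the singlet equation by $w-s$ and use $\lambda_{\Phi\sigma}s(w-s)\le y$. This gives

$$
\int|\nabla s|^2\le\frac12\int y\,(\rho-y/\Lambda)_+\le\frac\Lambda8\,Q . \tag{14}
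$$

### Step 6: the lower end of each interval

Here $\Delta=0$. For $0.2\le T\le2.71$ and $\Sigma\le160$, Eq. (13) gives $h_0^2<35$ and $M\chi(0)<2.3$. Since $Mw_0=2\mu_c^2>17700$, we have $w_0^2/s^2<1.001$ everywhere. Equations (10) and (14) then yield

$$
\frac\beta H\le\Big(1.001-\frac{4b}\Lambda\Big)\frac1T\int|\nabla s|^2<2.7\,\Sigma . \tag{15}
$$

At $T_a$ this gives $\beta/H<293$. The right side of Eq. (4) then exceeds 109.7, whereas $\Sigma<108.5$. The opposite inequality holds at $T_1$, so $T_*$ exists and lies in $(0.2,\,2.71)$.

If $\beta/H\ge325$ at $T_*$, Eq. (4) gives $\Sigma<120$, and Eq. (15) gives $\beta/H<324$. This is a contradiction, so $\beta/H<325$.

Finally, the radiation density is below 1930, and thermal terms change the released energy by less than 1%. Hence $\alpha>4\times10^4$ and $\mathcal K^{3/2}>0.999$. Equation (5) gives $\Omega>1.49\times10^{-11}$.

### Step 7: the upper end of each interval

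The barrier disappears at $T_0=\sqrt{\Delta/c}>2.8$. Between $T_0$ and $T_a$ we have $0<\Sigma<8$ by Eq. (12), and $\ln(T_a/T_0)>8.8\times10^{-5}$. So $\beta/H<10^5$ somewhere in this range, and there the right side of Eq. (4) exceeds 90. Thus $T_*$ exists in $(T_0,T_1)$.

Consider any $T\in(T_0,T_1)$ with $\Sigma\le160$. Equation (13) gives the bounds on $h_0^2$ in Table 2, so Eq. (8) holds on the whole bounce. We need a lower bound on $A$.

We start from an identity of the type used by Bertlmann and Martin for Schrödinger ground states [18]. Put $\psi=\ln h$ and $W=G-y$. The Higgs equation reads $W=\nabla^2\psi+|\nabla\psi|^2$, which implies $\rho\,\partial_iW=\partial_j(\rho\,\partial_i\partial_j\psi)$. The derivatives of $\psi$ are bounded and $\rho$ decays exponentially, so we may integrate by parts:

$$
-\int\nabla\rho\cdot\nabla W=2\int\rho\sum_{ij}(\partial_i\partial_j\psi)^2\ge\frac2{3A}\Big(\int\rho\,\nabla^2\psi\Big)^2=\frac8{3A}\Big(\int|\nabla h|^2\Big)^2 . \tag{16}
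$$

Since $\rho$ decreases and $s$ increases with $r$, Eq. (9) also gives

$$
\int\nabla\rho\cdot\nabla y\le M\int\rho\,\nabla^2s\le\tfrac12M^2Q . \tag{17}
$$

Define

$$
q=\frac QA,\qquad p^2=\frac1Q\int|\nabla\rho|^2,\qquad k^2=\frac1A\int|\nabla h|^2,\qquad\varepsilon=0.0193\,T_1>3ET .
$$

Insert Eqs. (8) and (17) into Eq. (16), and apply the Cauchy–Schwarz inequality to $\int|\nabla\rho|^2/(2h)=\int|\nabla\rho||\nabla h|$. The result is

$$
\lambda\,qp^2-\varepsilon\sqrt q\,p\,k+\tfrac83k^4\le\tfrac12M^2q .
$$

Minimizing the left side over $k$, or instead over $p$, gives

$$
\lambda\le F(q,p)\equiv\frac{M^2}{2p^2}+\frac{0.341\,\varepsilon^{4/3}}{(qp^2)^{1/3}},\qquad \frac83k^4\le\frac{M^2q}2+\frac{\varepsilon^2k^2}{4\lambda}. \tag{18}
$$

The last ingredient is Nash's inequality with the sharp constant of Carlen and Loss [19],

$$
Q^{5/3}\le C_NA^{4/3}\int|\nabla\rho|^2,\qquad C_N=\frac{2\,(5/2)^{5/3}}{3\,(4\pi/3)^{2/3}z_1^2}<0.0586,
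$$

where $z_1=4.4934$ is the first positive root of $\tan z=z$. It says that $p^2\ge(q/A)^{2/3}/0.0586$.

Take $a$ and $q_0$ from Table 2 and suppose that $A\le aT$. If $q\ge q_0$, Nash's inequality gives

$$
p^2\ge p_0^2\equiv\frac1{0.0586}\Big(\frac{q_0}{aT_1}\Big)^{2/3}.
$$

Since $F$ decreases in both arguments, $\lambda\le F(q_0,p_0)$. Table 2 shows that this is false, so $q<q_0$. The second inequality in Eq. (18) then gives $k^2\le k_0^2$, where $k_0^2$ is its positive root at $q=q_0$. By Eq. (14),

$$
\Sigma=\frac{2K}{3T}\le a\Big(\frac{k_0^2}3+\frac{q_0}{36}\Big)\equiv\Sigma_0<110 .
$$

| Row | $T_1$ | $h_0^2$ | $a$ | $q_0$ | $F(q_0,p_0)$ | $k_0^2$ | $\Sigma_0$ |
|---|---|---|---|---|---|---|---|
| 1 | 16 | $<128$ | 345 | 7.7 | $<0.187$ | $<0.304$ | $<108.8$ |
| 2 | 11 | $<92$ | 450 | 5.7 | $<0.186$ | $<0.252$ | $<109.1$ |
| 3 | 14.3 | $<116$ | 375 | 7.0 | $<0.187$ | $<0.286$ | $<108.7$ |
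| 4 | 4.2 | $<46$ | 780 | 2.9 | $<0.187$ | $<0.173$ | $<107.9$ |

*Table 2: Constants used in the proof, evaluated with $M^2=0.0537$ and $\lambda=0.188$.*

Therefore $\Sigma\ge110$ implies $A>aT$. In that case the sum rule (10) and $Q\le h_0^2A$ give

$$
\frac\beta H>a\Big(\Delta-\frac b2h_0^2\Big).
$$

The right side exceeds 11600, 6600, 9900 and 640 in the four rows.

If instead $\Sigma(T_*)<110$, Eq. (4) gives $\beta/H>1380\,T_*>1380\sqrt{\Delta/0.155}$, which is larger still in every row.

Since $\mathcal K<1$, the ratio of amplitudes is at least $0.999\,[(\beta/H)_{\rm upper}/325]^2$. This gives Table 1 and completes the proof. ∎

### Interpretation and limitations

Across the Higgs interval of Ref. [3], the amplitude falls from above $1.49\times10^{-11}$ to below $1.2\times10^{-14}$. The Universe reheats to about 41 GeV at both ends. With that temperature, the frequency formula of Ref. [2] moves the peak from below about 1.2 mHz to above about 40 mHz. The released energy barely changes, so the effect comes from the duration of the transition. The top mass acts mainly through the one-loop term $bv^2$ in $\Delta$.

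The theorem concerns the potential (1) and the definitions (3)–(5). The omitted scalar loops and higher orders, including QCD corrections at the lower end, are not parametrically small. They may change the numbers in Table 1 appreciably, and we do not bound them.

The mechanism does not depend on the one-loop form of the Higgs sector. Suppose that all SM fields are integrated out in a slowly varying singlet background, neglecting running. This leaves a free energy $T^4f(z/T^2)$, with $z=-\mu^2+\lambda_{\Phi\sigma}s^2/2$. Assume a bounded susceptibility, $-1/(2\lambda_*)\le f''\le0$, and let $\rho$ be the excess of $2T^2f'$ over its false vacuum value.

For a monotone singlet bounce with $0<s\le w\le w_0$, Eqs. (14) and (17) are unchanged, and Eq. (10) holds with $b=0$. Also $\lambda_*|\nabla\rho|^2\le\nabla\rho\cdot\nabla y$, so $p^2\le M^2/2\lambda_*$. Nash's inequality and $S_3\le\Lambda Q/24$ then give, for $\Delta>0$,

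$$
\frac\beta H\ge\Delta\Big(\frac{24\,\Sigma}{\Lambda T}\Big)^{1/2}\Big(\frac{2\lambda_*}{C_NM^2}\Big)^{3/4}.
$$

For $\Delta=35$, $T=16$ and $\Sigma=110$, this is about $2\times10^4$ if $\lambda_*=0.19$ and $7\times10^3$ if $\lambda_*=0.05$.

Our points are tuned to place the critical mass at the edge of an interval. They show how large the effect can be, and do not describe its typical size. We assume thermal equilibrium and homogeneous thermal nucleation, without seeding by domain walls [20]. As in Ref. [9], we do not identify the singlets with dark matter, and assume that tiny symmetry-breaking terms let them decay.

## 4 Conclusions

We have derived an exact sum rule for the duration of the two-step electroweak transition in the complex singlet model. It singles out a critical Higgs mass, above which the transition quickly becomes faster when the portal coupling is small.

For the potential (1), the 1σ errors can change the GW peak amplitude by factors above 1200 for the Higgs mass and 400 for the top mass. The largest factors reported in Ref. [3] were 3.5 and 1.5. Our examples lie in the phase with no singlet VEV at zero temperature. Near the critical mass, even a 10 MeV interval for $m_h$ leaves the amplitude uncertain by a factor above 3.8, so a prediction at the central SM masses is not sufficient there.
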